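\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\Lambda}
\newcommand{\SB}{{\mathcal S}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\op}{{\rm op}}
\newcommand{\bil}[1]{\langle #1\rangle}

\begin{document}

\title{Cluster categories inside preprojective algebras}
\author{Claude}
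\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la$ be a preprojective algebra of Dynkin type.
We ask which quivers occur as full subquivers of the quivers of
reachable maximal rigid $\la$-modules.
We prove that every acyclic quiver occurs in type $\A$.
Hence the cluster category of any acyclic quiver is the stable category
of an extension closed subcategory of $\md(\la)$ for some $\la$ of type
$\A$, and the generic characters of the quiver are specializations of
dual semicanonical basis vectors for a special linear group.
In contrast, the initial quivers of types $\D$ and $\E$ never occur in
type $\A$.
We also determine which weighted projective lines occur in type $\A$,
and which occur in some Dynkin type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}


\subsection{}
Let $\Delta$ be a simply laced Dynkin diagram, $\la$ its preprojective
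algebra, and $N$ a maximal unipotent subgroup of a complex simple group
of type $\Delta$.
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS2} showed that the cluster
algebra $\C[N]$ is governed by the maximal rigid $\la$-modules.
Each seed comes from such a module, and its exchange matrix can be read
off from the quiver of the endomorphism algebra.
Apart from a few small diagrams, infinitely many quivers arise in this
way, and no description of them is known.

\subsection{}
The other basic source of categorified cluster algebras is the cluster
category $\CC_Q$ of an acyclic quiver $Q$ \cite{BMRRT}.
In \cite[Section 1.5]{GLS2} the two theories are presented as similar but
separate. One needs a hereditary algebra, of any representation type,
and the other needs a Dynkin diagram.
A comparison was found in \cite{BIRSc}, \cite{GLS4}, where $\CC_Q$ is
realized by nilpotent modules over the preprojective algebra of $Q$
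itself.
This leaves the Dynkin world, and it calls for a different Kac-Moody
algebra for each graph.

We show that type $\A$ is enough.
Every $\CC_Q$ is a Calabi-Yau reduction of the stable module category of
a preprojective algebra of type $\A_n$, where $n$ is linear in the size
of $Q$.
In this sense the theory of \cite{GLS2} contains the acyclic theory.

\subsection{}
One may then suspect that type $\A$ contains the other Dynkin types as
well.
It does not.
We prove that the quiver with eight vertices belonging to type $\D_4$
cannot be produced from any quiver of type $\A$ by mutations and
deletions of vertices.
The usual obstructions, such as the absence of a rigid potential or of a
reddening sequence, cannot detect this, because they vanish in all
Dynkin types.
Ours comes from the topology of surfaces.

We also treat the cluster categories of weighted projective lines
\cite{BKL}.
By Happel's classification \cite{H}, this settles the question of
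occurrence for the cluster categories of all connected hereditary
categories with a tilting object.

\subsection{}
The closest earlier work is that of Fomin, Igusa and Lee \cite{FIL}.
They show that every quiver can be obtained from a plabic quiver by
mutations and deletions, provided that non-reduced plabic graphs are
allowed.
For the quivers of $\C[N]$ the corresponding statement is false.
We borrow from \cite{FIL} the idea of trading a crossing of two arrows for
a mutation at an auxiliary vertex.
The negative result in type $\A$ rests on a theorem of Casals and Gao
\cite{CG} on mutations of curve configurations, an operation which goes
back to Shende, Treumann and Williams \cite{STW}.

\subsection{}
The main problem left open in \cite{GLS2} is Conjecture 6.10, which
predicts that all maximal rigid modules are reachable by mutations.
We do not prove or disprove it.
Our results concern the reachable modules.
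They show that the mutation graphs of type $\A$ contain those of all
acyclic cluster categories, and that the seeds of types $\D$ and $\E$
cannot be studied by embedding them into seeds of type $\A$.


\section{Main results}


\subsection{}
We work over an algebraically closed field $K$.
Unless it is explicitly infinite, a quiver is finite, and it has no loops
and no 2-cycles.

Let $\la$ be the preprojective algebra of Dynkin type $\Delta$.
As in \cite{GLS2}, we write $\T_\la$ for the mutation graph of basic
maximal rigid $\la$-modules, and $\T_\la^\circ$ for the connected component
whose vertices lift the seeds of $\C[N]$.
The vertices of $\T_\la^\circ$ are called {\it reachable}.
For such a module $T$ let $\underline{\Gamma}_T$ be the quiver of
$\End_\la(T)$ with the vertices of the projective summands of $T$ removed.

We say that a quiver $Q$ {\it occurs in type $\Delta$} if it is isomorphic
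to a full subquiver of $\underline{\Gamma}_T$ for some reachable $T$.
It {\it occurs in type $\A$} if it occurs in type $\A_n$ for some $n$, and
similarly for type $\D$.

\subsection{}
Our first result is the following.

\begin{Thm}\label{thmA}
Let $Q$ be an acyclic quiver with $m \ge 1$ vertices and $\ell$ arrows.
Then $Q$ occurs in type $\A_n$ for all $n \ge \max(4\ell+1,\,8m)$.
\end{Thm}

For a rigid $\la$-module $U$ with $\la \in \add(U)$ set
\[
\EE_U = \{ X \in \md(\la) \mid \Ext^1_\la(U,X) = 0 \}.
\]
This is a Frobenius category, see Section \ref{reduction}.

\begin{Cor}\label{corA}
Let $Q$ and $n$ be as in Theorem \ref{thmA}, and let $\la$ be of type $\A_n$.
There is a direct summand $U$ of a reachable module, with
$\la \in \add(U)$, such that the following hold:
\begin{itemize}
\item
The stable category $\underline{\EE}_U$ is triangle equivalent to $\CC_Q$;
\item
The basic maximal rigid modules with direct summand $U$ are all reachable,
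and they span a subgraph of $\T_\la^\circ$ isomorphic to the exchange graph
of $\CC_Q$.
\end{itemize}
\end{Cor}

Assume for a moment that $K = \C$.
Let $\bil{-,-}$ be the Euler form of $Q$, and let $\alpha_i$ be the
dimension vector of the simple representation at $i$.
The {\it generic character} of a dimension vector $d$ is
\[
X_d = \sum_e \chi(\Gr_e(M)) \prod_{i \in Q_0}
x_i^{-\bil{e,\alpha_i}-\bil{\alpha_i,d-e}},
\]
where $M$ is a general representation of dimension vector $d$, and
$\Gr_e(M)$ is its variety of subrepresentations of dimension vector $e$.
Let $\SB^*$ be the dual semicanonical basis of $\C[N]$.

\begin{Cor}\label{corB}
Let $Q$ and $n$ be as in Theorem \ref{thmA}.
In type $\A_n$ there is a cluster of $\C[N]$, containing variables
$x_i$ $(i \in Q_0)$, with the following property.
For every $d$ there is some $\rho \in \SB^*$ whose Laurent expansion in
this cluster becomes $X_d$ when all other variables are set equal to $1$.
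\end{Cor}

\subsection{}\label{deftheta}
Let $\Theta$ be the quiver with eight vertices $z$, $c$, $a_i$, $b_i$
$(i=1,2,3)$ and arrows
\[
z \to c, \qquad c \to a_i \to z, \qquad a_i \to b_i \to c
\qquad (i = 1,2,3).
\]
It is an initial quiver of $\C[N]$ in type $\D_4$.
Our second result is a negative one.

\begin{Thm}\label{thmB}
The quiver $\Theta$ does not occur in type $\A$.
\end{Thm}

\begin{Cor}\label{corC}
Let $\la$ be of type $\D$ or $\E$, and let $T$ be a reachable $\la$-module.
Then $\underline{\Gamma}_T$ does not occur in type $\A$.
\end{Cor}

The quivers occurring in type $\A$ are exactly the full subquivers of
quivers of Grassmannian cluster algebras, see Section \ref{initial}.
So Theorems \ref{thmA} and \ref{thmB} apply to Grassmannians too.

\subsection{}
For integers $p_1,\ldots,p_t \ge 2$ let $\Sigma(p_1,\ldots,p_t)$ be the
following quiver.
It has two vertices $u,v$ and two arrows $u \to v$.
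For each $i$ it has a {\it leg}, which is a path with $p_i-1$ vertices
$a_{i,1},\ldots,a_{i,p_i-1}$, and there are arrows $v \to a_{i,1} \to u$.
The orientation of the legs does not affect the mutation class.
This is the quiver of the cluster-tilting object given by the squid tilting
sheaf on a weighted projective line with weights $p_1,\ldots,p_t$, compare
\cite{BKL}.

\begin{Thm}\label{thmC}
For $\Sigma = \Sigma(p_1,\ldots,p_t)$ the following hold:
\begin{itemize}
\item[(1)]
$\Sigma$ occurs in some Dynkin type if and only if $t \le 3$.
In this case it occurs in type $\D$;
\item[(2)]
$\Sigma$ occurs in type $\A$ if and only if either $t \le 2$, or $t = 3$
and some $p_i$ is equal to $2$.
\end{itemize}
\end{Thm}

\subsection{}
Section \ref{preliminary} collects the tools.
Theorem \ref{thmA} and Corollary \ref{corA} are proved in Section
\ref{acyclic}, Theorem \ref{thmB} and Corollary \ref{corC} in Section
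\ref{curves}, and Theorem \ref{thmC} in Section \ref{weighted}.
After two examples in Section \ref{examples}, we derive Corollary
\ref{corB} in Section \ref{semican}.


\section{Preliminary results}\label{preliminary}


\subsection{Subquivers and mutations}
We write $Q \preceq Q'$ if $Q$ is isomorphic to a full subquiver of a
quiver which is mutation equivalent to $Q'$.

\begin{Lem}\label{transitive}
The relation $\preceq$ is transitive.
\end{Lem}

\begin{proof}
Let $J$ be a set of vertices of a quiver, and let $k \in J$.
By the mutation rule, restriction to $J$ commutes with mutation at $k$.
So every sequence of mutations of a full subquiver can be carried out in
the ambient quiver.
\end{proof}

Mutation at a sink or a source just reverses the adjacent arrows.
Suppose that a tree is attached to the rest of a quiver by a single arrow
pointing towards the tree.
Then we can mutate once at each vertex of the tree, in such an order that
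each vertex is a sink when its turn comes.
This reverses the attaching arrow and no other arrow.
If the arrow points away from the tree, we use sources instead.
This is why the orientation of the legs of $\Sigma(p_1,\ldots,p_t)$ is
irrelevant.

\subsection{The initial quivers}\label{initial}
Choose a function $\varepsilon\colon \Delta_0 \to \{0,1\}$ which takes
different values on adjacent vertices.
Let $\TT_\Delta$ be the infinite quiver with vertices
\[
(x,y) \in \Delta_0 \times \Z, \qquad y \equiv \varepsilon(x) \bmod 2,
\]
and with arrows
\[
(x,y) \to (x,y+2), \qquad
(x,y) \to (x',y-1) \quad \text{for $x'$ adjacent to $x$}.
\]
Arrows of the first kind are {\it vertical}, the others are
{\it diagonal}, and $y$ is the {\it height} of $(x,y)$.
Let $h$ be the Coxeter number of $\Delta$, and let $\Gamma_\Delta$ be the
full subquiver of $\TT_\Delta$ on a band of $h-2$ consecutive heights.

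\begin{Lem}\label{band}
A quiver $Q$ occurs in type $\Delta$ if and only if
$Q \preceq \Gamma_\Delta$.
This holds for every choice of the band.
\end{Lem}

\begin{proof}
Give $\Delta$ a bipartite orientation.
Its Auslander-Reiten quiver, together with the arrows $x \to \tau(x)$,
is a band of $h$ consecutive heights in $\TT_\Delta$.
The projective vertices fill the last two heights at one end.
By \cite[Theorem 2.7]{GLS2}, which is proved in \cite{GLS3}, there is a
module $T$ with this quiver, and $\underline{\Gamma}_T$ is a band of $h-2$
heights.
Up to translation there are two such bands, and they correspond to the two
bipartite orientations.
They belong to two reduced words of the longest Weyl group element, so they
are mutation equivalent \cite{BFZ}.
Finally, by \cite[Theorem 2.6]{GLS2} mutation of modules induces mutation
of the quivers $\underline{\Gamma}_T$.
\end{proof}

We write $\TT$ for the quiver obtained in the same way from the infinite
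path $\Z$.
Its vertices are the $(x,y) \in \Z^2$ with $x \equiv y \bmod 2$, and its
diagonal arrows are $(x,y) \to (x \pm 1,y-1)$.
Since $h = n+1$ in type $\A_n$, we get:

\begin{Cor}\label{rectangle}
A full subquiver of $\TT$ which lies within $n$ consecutive columns and
$n-1$ consecutive heights occurs in type $\A_n$.
\end{Cor}

The mutable parts of the initial quivers of Grassmannians \cite{Sc} are,
up to mutation equivalence, the parallelograms in $\TT$ with sides parallel
to arrows.
Every finite subset of $\TT$ lies in such a parallelogram.
Hence the same quivers occur for Grassmannians and in type $\A$.

\subsection{Calabi-Yau reduction}\label{reduction}
Let $T$ be a basic maximal rigid $\la$-module.
By \cite[Theorem 2.2]{GLS2} it is maximal 1-orthogonal, that is,
cluster-tilting.
Let $J$ be a set of vertices of $\underline{\Gamma}_T$, and let $U$ be the
sum of the indecomposable summands of $T$ not in $J$.
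In particular $\la \in \add(U)$.
We use the following results from \cite[Section 4]{IY} and
\cite[Chapter II]{BIRSc}:
\begin{itemize}
\item
$\EE_U$ is an extension closed Frobenius subcategory of $\md(\la)$, and its
projective-injective objects form $\add(U)$;
\item
The stable category $\underline{\EE}_U$ is Hom-finite and 2-Calabi-Yau;
\item
Its basic cluster-tilting objects correspond bijectively to the basic
cluster-tilting $\la$-modules with direct summand $U$.
\end{itemize}
The endomorphism algebra of $T$ in $\underline{\EE}_U$ is the quotient of
$\End_\la(T)$ by the maps factoring through $\add(U)$.
So its quiver is the full subquiver of $\underline{\Gamma}_T$ on $J$.

\begin{Thm}[Keller-Reiten \cite{KR}]\label{KR}
Let $\CC$ be the stable category of a $K$-linear Frobenius category, and
assume that $\CC$ is Hom-finite, idempotent complete and 2-Calabi-Yau.
If $\CC$ has a cluster-tilting object whose endomorphism algebra $H$ has an
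acyclic quiver, then $H$ is hereditary, and $\CC$ is triangle equivalent to
the cluster category of $H$.
\end{Thm}

\subsection{Rigid potentials}
A potential $S$ on a quiver is {\it rigid} if every oriented cycle is
cyclically equivalent to an element of the Jacobian ideal of $S$.
Derksen, Weyman and Zelevinsky proved that the existence of a rigid
potential is preserved by mutation of the quiver and by passing to full
subquivers \cite[Corollary 6.11, Propositions 7.1, 8.1 and 8.9]{DWZ}.
The next lemma is known, see \cite[Example 8.7]{DWZ} and
\cite[Section 6]{BIRSm}.
We recall the short argument.

\begin{Lem}\label{rigidpotential}
A quiver which occurs in some Dynkin type has a rigid potential.
\end{Lem}

\begin{proof}
By Lemma \ref{band} it suffices to treat $\Gamma_\Delta$.
Let $S$ be the sum of all oriented 3-cycles.
Differentiate $S$ with respect to a diagonal arrow $(x,y+1) \to (x',y)$.
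We find that, modulo the Jacobian ideal, the path
$(x',y) \to (x',y+2) \to (x,y+1)$ is the negative of the path
$(x',y) \to (x,y-1) \to (x,y+1)$.
The latter has to be read as zero if $(x,y-1)$ is not in the band.

Every oriented cycle contains a vertical arrow.
Using these relations, move this arrow once around the cycle.
Up to sign and cyclic equivalence, the result is the same cycle lowered by
$2$, or zero if the lowered cycle leaves the band.
After finitely many repetitions we reach zero.
\end{proof}


\section{Acyclic quivers}\label{acyclic}


\subsection{Contracting arrows}
For an arrow $\alpha\colon u \to v$ of a quiver $Q$, let $Q/\alpha$ be
obtained by deleting $\alpha$ and identifying $u$ with $v$.

\begin{Lem}\label{contract1}
Let $Q$ be acyclic, and assume that $\alpha\colon u \to v$ is the only
oriented path from $u$ to $v$.
Then $Q/\alpha$ is acyclic and $Q/\alpha \preceq Q$.
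\end{Lem}

\begin{proof}
An oriented cycle in $Q/\alpha$ would yield an oriented cycle in $Q$ or a
second path from $u$ to $v$.
So $Q/\alpha$ is acyclic.
Order its vertices in such a way that all arrows increase, and let
$w_1,\ldots,w_s$ be the vertices preceding the image of $u$ and $v$.

Mutate at $w_1,\ldots,w_s$ in this order.
Both in $Q$ and in $Q/\alpha$, each $w_i$ is a source when its turn comes.
The total effect is to reverse the arrows between $\{w_1,\ldots,w_s\}$ and
the remaining vertices.
Thus, if $Q$ turns into $Q'$, then $Q/\alpha$ turns into $Q'/\alpha$.

In $Q'$ the vertex $u$ is a source, and $\alpha$ is the only arrow ending
in $v$.
Mutation at $v$ therefore creates one arrow $u \to w$ for each arrow
$v \to w$, and nothing cancels.
If we now delete $v$, we are left with $Q'/\alpha$.
Hence $Q/\alpha \preceq Q$.
\end{proof}

\begin{Lem}\label{contract2}
Let $Q$ be an acyclic quiver.
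Let $Q'$ be a quiver whose vertex set is a disjoint union of sets $F_i$
$(i \in Q_0)$ such that the following hold:
\begin{itemize}
\item
The full subquiver on each $F_i$ is an orientation of a tree;
\item
For $i \not= j$ the number of arrows from $F_i$ to $F_j$ equals the number
of arrows $i \to j$ in $Q$.
\end{itemize}
Then $Q \preceq Q'$.
\end{Lem}

\begin{proof}
Since $Q$ is acyclic, an oriented path in $Q'$ which leaves $F_i$ cannot
return to it.
As $F_i$ is a tree, it follows that $Q'$ is acyclic, and that every arrow
inside $F_i$ is the only oriented path between its endpoints.
Lemma \ref{contract1} allows us to contract such an arrow, and the
resulting quiver satisfies the same assumptions.
After contracting all of them we obtain $Q$.
Now use Lemma \ref{transitive}.
\end{proof}

\subsection{Crossings}
A vertical line and a diagonal line of $\TT$ which meet in a vertex $e$
span the following full subquiver near $e$:
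\begin{equation}\label{bowtie}
\vcenter{\xymatrix@-1.3pc{
& d \ar[dl] & \\
a \ar[dr] && \\
& e \ar[uu] \ar[dr] & \\
&& c \ar[dl] \\
& b \ar[uu] &
}}
\end{equation}

\begin{Lem}\label{crossing}
Suppose that a quiver contains {\rm (\ref{bowtie})} as a full subquiver, and
that $e$ has no further neighbours.
Mutate at $e$ and delete $e$.
Then the six arrows in {\rm (\ref{bowtie})} are replaced by the two arrows
$a \to c$ and $b \to d$, and nothing else changes.
\end{Lem}

\begin{proof}
The mutation creates the arrows $a \to c$, $a \to d$, $b \to c$ and
$b \to d$.
The second one cancels against $d \to a$, and the third one against
$c \to b$.
\end{proof}

So the two lines can pass through each other without interacting.

\subsection{Proof of Theorem \ref{thmA}}
Label the vertices of $Q$ by $1,\ldots,m$ so that all arrows increase, and
let $\alpha_1,\ldots,\alpha_\ell$ be the arrows.
Put $x_k = 4k-2$ for $1 \le k \le \ell$.

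For $1 \le i \le m$ we define a function
$f_i\colon \{0,1,\ldots,4\ell\} \to \Z$.
We set $f_i(0) = 8i$, and we prescribe the values of $f_i - 8i$ at
$x_k-2,\ldots,x_k+2$ to be
\[
\begin{cases}
(0,\,1,\,2,\,1,\,0)    & \text{if $\alpha_k$ starts in $i$},\\
(0,\,-1,\,-2,\,-1,\,0) & \text{if $\alpha_k$ ends in $i$},\\
(0,\,1,\,0,\,-1,\,0)   & \text{otherwise}.
\end{cases}
\]
Let $H_i = \{(x,f_i(x)) \mid 0 \le x \le 4\ell\}$ be the graph of $f_i$.
For an arrow $\alpha_k\colon i \to j$ let
\[
V_k = \{ (x_k,y) \mid y \text{ even and } 8i+4 \le y \le 8j-4 \}.
\]
These are sets of vertices of $\TT$.
Let $P$ be the full subquiver of $\TT$ on the union of all $H_i$ and all
$V_k$.
It lies in $4\ell+1$ consecutive columns and in the heights
$6,\ldots,8m+2$.
By Corollary \ref{rectangle} it occurs in type $\A_n$.
It remains to show that $Q \preceq P$.

We list the arrows of $P$.
Each $H_i$ spans a path, and each $V_k$ spans an upward oriented path.
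The heights in two different sets $H_i$ differ by at least $4$, so there
are no arrows between them.
There are none between different sets $V_k$ either, since their columns
differ by at least $4$.
Now fix $\alpha_k\colon i \to j$.
Only vertices in the columns $x_k-1$, $x_k$, $x_k+1$ can be adjacent to
$V_k$, and the definition of the $f_g$ gives the following:
\begin{itemize}
\item
The only arrow between $H_i$ and $V_k$ is $(x_k,8i+2) \to (x_k,8i+4)$;
\item
The only arrow between $V_k$ and $H_j$ is $(x_k,8j-4) \to (x_k,8j-2)$;
\item
If $g < i$ or $g > j$, then no arrow joins $H_g$ and $V_k$;
\item
If $i < g < j$, then $H_g$ and $V_k$ share the vertex $e = (x_k,8g)$.
Its neighbours in $P$ are
\begin{align*}
a &= (x_k-1,8g+1), & b &= (x_k,8g-2),\\
c &= (x_k+1,8g-1), & d &= (x_k,8g+2).
\end{align*}
Together with $e$ they span the quiver (\ref{bowtie}), and there are no
other arrows between $H_g$ and $V_k$.
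\end{itemize}
The copies of (\ref{bowtie}) obtained in this way are pairwise disjoint.
Apply Lemma \ref{crossing} to each of them, and call the result $Q'$.
Thus $Q' \preceq P$.

The quiver $Q'$ consists of $m$ disjoint paths $H_i'$ and, for each arrow
$\alpha_k\colon i \to j$, an oriented path from $H_i'$ to $H_j'$.
The set $V_k'$ of inner vertices of this path has no other neighbours.
Let $F_i$ be the union of $H_i'$ and all $V_k'$ such that $\alpha_k$ starts
in $i$.
Then $F_i$ spans a tree, and the arrows from $F_i$ to $F_j$ correspond
bijectively to the arrows $i \to j$ of $Q$.
By Lemma \ref{contract2} we get $Q \preceq Q' \preceq P$. \qed

\subsection{Proof of Corollary \ref{corA}}
Choose a reachable module $T$ and a set $J$ of vertices of
$\underline{\Gamma}_T$ such that the full subquiver on $J$ is $Q$.
(Depending on the convention for path algebras one has to take $Q^\op$
here, which is acyclic as well.)
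Define $U$ as in Section \ref{reduction}.
By Theorem \ref{KR} the category $\underline{\EE}_U$ is triangle equivalent
to $\CC_Q$.

The basic maximal rigid modules with direct summand $U$ therefore
correspond to the basic cluster-tilting objects of $\CC_Q$.
On both sides, two objects are related by a mutation precisely when they
differ in one indecomposable summand.
So the two graphs are isomorphic.
The exchange graph of $\CC_Q$ is connected \cite[Section 3]{BMRRT}, and one
of its vertices corresponds to $T$.
Hence all these modules are reachable. \qed


\section{An obstruction in type $\A$}\label{curves}


\subsection{Curve configurations}
A {\it realization} of a quiver $Q$ is a family $(\gamma_v)_{v \in Q_0}$ of
oriented simple closed curves on an oriented surface, with the following
properties.
The curves meet transversally and have no triple points.
For $u \not= v$, the positive intersection points of $\gamma_u$ with
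$\gamma_v$ correspond bijectively to the arrows $u \to v$.
In particular, the number of points of $\gamma_u \cap \gamma_v$ is the
number of arrows between $u$ and $v$.

Every quiver has a realization.
The point of the next theorem is that certain realizations survive
mutation.

\begin{Thm}[Casals-Gao]\label{CG}
Let $Q$ be mutation equivalent to the quiver of a plabic fence.
Then $Q$ has a realization $(\gamma_v)$ with the following property.
For every vertex $k$ there is a realization $(\gamma_v')$ of $\mu_k(Q)$ on
the same surface such that, for $v \not= k$, the curve $\gamma_v'$ is
isotopic
\begin{itemize}
\item
to the image of $\gamma_v$ under a Dehn twist along $\gamma_k$, if $Q$ has
an arrow $v \to k$;
\item
to $\gamma_v$ otherwise.
\end{itemize}
\end{Thm}

This is the statement about curves which underlies \cite[Theorem 1.1]{CG}.
It is proved in \cite[Sections 2 and 3]{CG}, by showing that the potential
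counting polygons in the initial configuration is rigid, and that it
mutates along with the curves.
The direction of the twist plays no role below, and neither does the choice
between $v \to k$ and $k \to v$.

Plabic fences correspond to positive braid words.
If the word is a reduced word of the longest element in type $\A_n$, then
the quiver of the fence is the mutable part of the associated initial quiver
of $\C[N]$.
So Theorem \ref{CG} applies to all quivers mutation equivalent to
$\Gamma_{\A_n}$.

\subsection{Triangles}
Fix a quiver $Q$ and a realization as in Theorem \ref{CG}.

\begin{Lem}\label{triangle}
Let $p \to q \to r \to p$ be a full subquiver of $Q$ with single arrows.
Then one of the two arcs of $\gamma_r$ from $\gamma_r \cap \gamma_p$ to
$\gamma_r \cap \gamma_q$ has the following property.
It misses $\gamma_s$ for every vertex $s \notin \{p,q,r\}$ which is joined
to $r$ by exactly one arrow and is adjacent to neither $p$ nor $q$.
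\end{Lem}

\begin{proof}
In $\mu_q(Q)$ there is no arrow between $p$ and $r$.
Thus $\gamma_p'$ and $\gamma_r'$ are disjoint, and $\gamma_r'$ is isotopic
to $\gamma_r$.
The curves $\gamma_p$ and $\gamma_q$ meet exactly once.
So $\gamma_p'$ is isotopic to a simple closed curve $\eta$ obtained by
smoothing $\gamma_p \cup \gamma_q$ at this point.
We perform the smoothing in a small disc which meets no other curve.

The curve $\eta$ meets $\gamma_r$ in two points, one on $\gamma_p$ and one
on $\gamma_q$, and it can be isotoped off $\gamma_r$.
By the bigon criterion \cite[Proposition 1.7]{FM}, these two points are
joined by an arc of $\eta$ and an arc $I$ of $\gamma_r$ which together bound
a disc.
The arc of $\eta$ runs along $\gamma_p$, passes once through the small disc,
and continues along $\gamma_q$.
Undoing the smoothing, we obtain a contractible closed curve $\delta$ made
of $I$, an arc of $\gamma_p$ and an arc of $\gamma_q$.

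Let $s$ be as in the statement.
Then $\gamma_s$ is disjoint from $\gamma_p$ and $\gamma_q$, and it crosses
$\gamma_r$ once.
Since $\delta$ is contractible, $\gamma_s$ crosses it an even number of
times.
Hence $\gamma_s$ misses $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Assume that $\Theta$ is a full subquiver of a quiver $Q$ which is mutation
equivalent to $\Gamma_{\A_n}$, and choose a realization of $Q$ as in Theorem
\ref{CG}.
The vertex $c$ is joined by exactly one arrow to each of the other seven
vertices of $\Theta$.
This gives seven distinct points on the circle $\gamma_c$, which we also
denote by $z$, $a_i$, $b_i$.

Fix $i$, and let $j \not= i$.
The vertex $b_j$ is adjacent to none of $z$, $a_i$, $b_i$.
Apply Lemma \ref{triangle}, with $r = c$, to the two triangles
\[
a_i \to z \to c \to a_i
\qquad \text{and} \qquad
a_i \to b_i \to c \to a_i.
\]
We obtain an arc of $\gamma_c$ from $z$ to $a_i$, and an arc from $a_i$ to
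$b_i$, neither of which contains a point $b_j$ with $j \not= i$.
Their union is connected.
It follows that $b_i$ is an endpoint of the component of
$\gamma_c \setminus \{b_1,b_2,b_3\}$ which contains $z$.

This holds for $i = 1,2,3$.
But the component is an interval and has only two endpoints, a
contradiction. \qed

\subsection{Proof of Corollary \ref{corC}}\label{thetainD}
Let $\Delta$ be of type $\D$ or $\E$.
Call its branching vertex $0$ and the three neighbours $1,2,3$, and choose
$\varepsilon(0) = 0$.
The vertices
\[
z = (0,0), \qquad c = (0,2), \qquad a_i = (i,1), \qquad b_i = (i,3)
\]
span a copy of $\Theta$ in $\TT_\Delta$.
It occupies four heights, and $h-2 \ge 4$.
Thus $\Theta \preceq \Gamma_\Delta$, and therefore
$\Theta \preceq \underline{\Gamma}_T$ for every reachable $T$.
Now apply Lemma \ref{transitive} and Theorem \ref{thmB}. \qed


\section{Weighted projective lines}\label{weighted}


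In this section we prove Theorem \ref{thmC}.
Note that lowering a weight, or omitting it, amounts to passing to a full
subquiver of $\Sigma(p_1,\ldots,p_t)$.

\subsection{Three weights in type $\D$}

\begin{Lem}\label{typeD}
If $p \ge 3$, then $\Sigma(p,p,p)$ occurs in type $\D_{p+1}$.
Moreover, $\Sigma(3,3,3)$ is mutation equivalent to $\Theta$.
\end{Lem}

\begin{proof}
With the notation of Section \ref{thetainD}, add to $\Theta$ the vertices
$(i,y)$ with $i \in \{1,2,3\}$ and $y$ odd, $5 \le y \le 2p-3$.
This attaches a path to each $b_i$.
The resulting quiver occupies $2p-2$ heights, and this is $h-2$ in type
$\D_{p+1}$.

Mutation at $a_i$ creates an arrow $c \to z$, and it creates an arrow
$c \to b_i$ which cancels against $b_i \to c$.
After mutating at $a_1$, $a_2$ and $a_3$, one of the three new arrows
$c \to z$ has cancelled against $z \to c$.
We are left with
\[
c \rightrightarrows z, \qquad z \to a_i \to c, \qquad b_i \to a_i
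\]
and the attached paths.
This is $\Sigma(p,p,p)$.
For $p=3$ no vertices were added to $\Theta$.
\end{proof}

\subsection{Three weights in type $\A$}

\begin{Lem}\label{typeA}
The quiver $\Sigma(2,p,p)$ occurs in type $\A$ for all $p \ge 4$.
\end{Lem}

\begin{proof}
Consider the full subquiver of $\TT$ on the vertices
\[
w = (0,-2), \qquad z = (0,0), \qquad c = (0,2),
\]
and $(\pm 1,2j-3)$ for $1 \le j \le p-1$.
Put $s_\pm = (\pm 1,-1)$, $a_\pm = (\pm 1,1)$ and $b_\pm = (\pm 1,3)$.
The remaining vertices form two paths attached to $b_+$ and $b_-$.
They will not be affected, and we omit them.
The other arrows are
\[
w \to z \to c, \qquad z \to s_\pm \to w, \qquad c \to a_\pm \to z, \qquad
s_\pm \to a_\pm \to b_\pm \to c.
\]
We perform the mutations in the left column of the following table, from
top to bottom.
The right column lists all arrows after each step.
\begin{center}
{\renewcommand{\arraystretch}{1.4}
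\begin{tabular}{c|l}
$s_+,s_-$ & $z \to w \to s_\pm \to z$, \quad
            $z \to c \to a_\pm \to s_\pm$, \quad
            $a_\pm \to b_\pm \to c$ \\ \hline
$a_+,a_-$ & $z \to w \to s_\pm \to z$, \quad
            $z \to c \to s_\pm \to a_\pm \to c$, \quad
            $b_\pm \to a_\pm$ \\ \hline
$w$       & $s_\pm \to w \to z \to c \to s_\pm$, \quad
            $s_\pm \to a_\pm \to c$, \quad
            $b_\pm \to a_\pm$ \\ \hline
$s_+,s_-$ & $c \rightrightarrows w$, \quad
            $w \to z \to c$, \quad
            $w \to s_\pm \to c$, \quad
            $b_\pm \to a_\pm \to s_\pm$
\end{tabular}}
\end{center}
The last quiver is $\Sigma(2,p,p)$, with legs $z$ and
$s_\pm,a_\pm,b_\pm,\ldots$\,.
Now use Corollary \ref{rectangle}.
\end{proof}

\subsection{Four weights}

\begin{Lem}\label{four}
The quiver $\Sigma(2,2,2,2)$ has no rigid potential.
\end{Lem}

\begin{proof}
Denote the arrows by $\alpha,\beta\colon u \to v$, by
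$\xi_i\colon v \to a_{i,1}$ and by $\eta_i\colon a_{i,1} \to u$.
There are no cycles of length less than three.
Up to rotation, the cycles of length three span a vector space $V$ of
dimension $8$.

Let $S$ be a potential, let $S_3 \in V$ be its cubic part, and write
$S_3 = \sum_{i=1}^4 S_3^{(i)}$, where $S_3^{(i)}$ collects the cycles through
$a_{i,1}$.
The cubic parts of the cyclic elements of the Jacobian ideal lie in the span
of the elements $x\,\partial_y S_3$, where $x$ and $y$ are parallel arrows.
The choices $x,y \in \{\alpha,\beta\}$ give four such elements.
The choices $x = y = \xi_i$ and $x = y = \eta_i$ both give $S_3^{(i)}$.
These eight elements satisfy the linear relation
\[
\alpha\,\partial_\alpha S_3 + \beta\,\partial_\beta S_3
= \sum_{i=1}^4 S_3^{(i)}.
\]
So they do not span $V$, and $S$ is not rigid.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
If $t \ge 4$, then $\Sigma$ contains $\Sigma(2,2,2,2)$.
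By Lemmas \ref{rigidpotential} and \ref{four} it does not occur in any
Dynkin type.
If $t \le 3$, then $\Sigma$ is a full subquiver of $\Sigma(p,p,p)$ for large
$p$, and Lemma \ref{typeD} applies.
This proves (1).

If $t \le 2$, or if $t=3$ and one weight is $2$, then $\Sigma$ is a full
subquiver of $\Sigma(2,p,p)$ for large $p$.
So it occurs in type $\A$ by Lemma \ref{typeA}.
If $t = 3$ and all weights are at least $3$, then
$\Theta \preceq \Sigma$ by Lemma \ref{typeD}, and Theorem \ref{thmB} shows
that $\Sigma$ does not occur in type $\A$.
Together with (1) this proves (2). \qed


\section{Examples}\label{examples}


\subsection{The tubular types}
There are four tubular weight types, and they exhibit all three
possibilities in Theorem \ref{thmC}:
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c|c}
weights             & $(2,3,6)$ & $(2,4,4)$ & $(3,3,3)$ & $(2,2,2,2)$ \\ \hline
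occurs in type $\A$ & yes       & yes       & no        & no          \\ \hline
occurs in type $\D$ & yes       & yes       & yes       & no
\end{tabular}}
\end{center}
The types $(2,3,6)$ and $(3,3,3)$ are those of the two tame preprojective
algebras of Dynkin type, $\A_5$ and $\D_4$, see \cite{GLS1}.
So the first of these cluster algebras can be found inside those of type
$\D$, while the second cannot be found inside those of type $\A$.

\subsection{Attaching a leaf}
Take a vertex $z$ of $\TT$ together with its six neighbours.
This quiver occurs in type $\A$.
Now attach a new vertex to $z$ by one arrow.
The mutations in the proof of Lemma \ref{typeA} do not use the vertices
$b_\pm$, and they never take place at $z$.
They turn the enlarged quiver into $\Sigma(3,3,3)$, which does not occur in
type $\A$.
Thus the class of quivers occurring in type $\A$ contains all acyclic
quivers, but it is not closed under attaching a leaf.


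\section{Relation with the semicanonical basis}\label{semican}


In this section $K = \C$.

\subsection{}
Let $T$ be a reachable $\la$-module, and let $A$ be the opposite of its
stable endomorphism algebra.
We denote the simple $A$-modules by $S_k$, and the corresponding cluster
variables by $x_k$.
For an $A$-module $Y$ put
\[
\psi_Y = \prod_k x_k^{g_k}\, \sum_e \chi(\Gr_e(Y)) \prod_k \widehat{x}_k^{\,e_k},
\]
where
\begin{align*}
g_k &= \dim \Ext^1_A(S_k,Y) - \dim \Hom_A(S_k,Y),\\
\widehat{x}_k &= \prod_j x_j^{\dim \Ext^1_A(S_k,S_j) - \dim \Ext^1_A(S_j,S_k)}.
\end{align*}
An irreducible component $Z$ of a variety of $A$-modules is
{\it strongly reduced} if, for general $Y \in Z$, the codimension of the
orbit of $Y$ in $Z$ equals $\dim \Hom_A(\tau^{-1}Y,Y)$.
We use the following part of \cite[Theorem 5]{GLS5}.

\begin{Thm}\label{generic}
If $Z$ is strongly reduced and $Y \in Z$ is general, then $\psi_Y$ is
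obtained from an element of $\SB^*$ by setting the frozen variables equal
to $1$.
\end{Thm}

\subsection{Proof of Corollary \ref{corB}}
Choose $T$ and $J$ as in the proof of Corollary \ref{corA}.
Let $\overline{A}$ be the quotient of $A$ by the ideal generated by the
idempotents of the vertices not in $J$.
By Theorem \ref{KR} this algebra is hereditary.
Applying Theorem \ref{thmA} to $Q^\op$ if necessary, we may assume that
$\md(\overline{A})$ is the category of representations of $Q$.
It is the Serre subcategory of $\md(A)$ formed by the modules supported on
$J$.
In particular, the groups $\Hom$ and $\Ext^1$ between its objects are the
same over $A$ and over $\overline{A}$.

For a dimension vector $d$ of $Q$, the variety of $A$-modules with dimension
vector $d$ is the affine space $Z = \rep(Q,d)$.
We claim that $Z$ is strongly reduced.
Let $Y \in Z$, and let $0 \to Y \to I^0 \to I^1$ be a minimal injective
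copresentation over $A$.
The space $\Hom_A(\tau^{-1}Y,Y)$ is dual to the cokernel of
\[
\Hom_A(Y,I^0) \to \Hom_A(Y,I^1).
\]
This map does not change if we replace $I^0$ and $I^1$ by their largest
submodules supported on $J$.
Doing so yields an injective copresentation of $Y$ over $\overline{A}$.
It is minimal, because for $j \in J$ the multiplicities of the $j$th
indecomposable injective in its two terms are $\dim \Hom(S_j,Y)$ and
$\dim \Ext^1(S_j,Y)$.
Since $\overline{A}$ is hereditary, it is an injective resolution, and the
cokernel is $\Ext^1_{\overline{A}}(Y,Y)$.
The dimension of this space is the codimension of the orbit of $Y$ in
$\rep(Q,d)$.
This proves the claim.

Now let $Y \in Z$ be general.
By Theorem \ref{generic}, $\psi_Y$ is the specialization of some
$\rho \in \SB^*$.
The submodules of $Y$ are its subrepresentations as a representation of $Q$.
For $j \in J$ we have $g_j = -\bil{\alpha_j,d}$, and the exponent of $x_j$ in
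$\prod_k \widehat{x}_k^{\,e_k}$ is $\bil{\alpha_j,e} - \bil{e,\alpha_j}$.
The sum of these two numbers is
$-\bil{e,\alpha_j} - \bil{\alpha_j,d-e}$.
Hence $\psi_Y$ becomes $X_d$ when we set $x_k = 1$ for all $k \notin J$. \qed


\end{document}
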